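\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\numberwithin{equation}{section}

\begin{document}

\title[Balanced holomorphic VOAs]{Reverse orbifold construction and balanced holomorphic vertex operator algebras of central charge 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
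Ampagouni, Mason and Mertens listed the possible semisimple weight one Lie algebras of dimension at least $56$ for balanced holomorphic vertex operator algebras of central charge $32$, and left the existence open in four cases. We prove that $F_{4,4}^2$, $C_{4,4}^2$ and $D_{4,8}^2$ occur and that $A_{1,1}^{12}A_{3,2}^4$ does not. We also prove that the vertex operator algebra of type $F_{4,4}^2$ is unique, and that the modular tensor category of $F_4$ at level $4$ is braided equivalent to its reverse.
\end{abstract}
\subjclass[2020]{17B69}
\keywords{Vertex operator algebra, orbifold construction, even unimodular lattices}
\maketitle

\section{Introduction}

In central charge $24$, all $71$ Lie algebras in Schellekens' list \cite{Sch} are weight one spaces of holomorphic vertex operator algebras (VOAs), and such a VOA $V$ is determined by $V_1$ if $V_1\neq0$ (see \cite{MS} and the references there). The starting point of this classification is the identity
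\begin{equation}\label{balance}
h^\vee/k=(\dim V_1-c)/c ,
\end{equation}
which holds for $c=24$ and every simple ideal of $V_1$ with dual Coxeter number $h^\vee$ and level $k$.

In central charge $32$, lattices alone give more than $10^9$ holomorphic VOAs, and \eqref{balance} fails in general. Ampagouni, Mason and Mertens \cite{AMM} therefore proposed to classify the \emph{balanced} holomorphic VOAs. When $V_1$ is semisimple, these are the ones which satisfy \eqref{balance}. With the help of a computer, they obtained the following analogue of Schellekens' list.

\begin{theorem}[{\cite[Theorem 1]{AMM}}]\label{amm}
Let $V$ be a balanced holomorphic VOA of central charge $32$ such that $V_1$ is semisimple and $\dim V_1\geq56$. Then $V_1$ has one of the following types:
\begin{itemize}
\item[(a)] $A_{16,1}^2$, $A_{8,1}^4$, $A_{4,1}^8$, $A_{2,1}^{16}$, $A_{1,1}^{32}$, $D_{32,1}$, $D_{16,1}^2$, $D_{8,1}^4$, $D_{4,1}^8$, $D_{16,1}E_{8,1}^2$, $E_{8,1}^4$;
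\item[(b)] $B_{2,2}^8$, $B_{4,2}^4$, $B_{8,2}^2$;
\item[(c)] $F_{4,4}^2$, $C_{4,4}^2$, $D_{4,8}^2$, $A_{1,1}^{12}A_{3,2}^4$.
\end{itemize}
\end{theorem}

As noted in \cite{AMM}, the types in (a) are realized by lattice VOAs, and those in (b) by the $\Z_2$-orbifolds of Dolan, Goddard and Montague \cite{DGM}. The four types in (c) passed all the numerical tests of \cite{AMM}, and the following problem was left open there.

\begin{problem}\label{prob}
Which of the types in (c) occur for holomorphic VOAs of central charge $32$?
\end{problem}

In this paper, we solve this problem.

\begin{theorem}\label{main}
{\rm(1)} There exist strongly regular holomorphic VOAs of central charge $32$ whose weight one Lie algebras have the types
$$F_{4,4}^2,\qquad C_{4,4}^2\qquad\text{and}\qquad D_{4,8}^2 .$$
{\rm(2)} There is no such VOA of type $A_{1,1}^{12}A_{3,2}^4$.
\end{theorem}

Together with Theorem \ref{amm}, this shows that exactly $17$ types occur in the range $\dim V_1\geq56$. Our proofs do not use Theorem \ref{amm} and need no computer. For the first of the new types, we prove more.

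\begin{theorem}\label{unique}
Up to isomorphism, there is exactly one strongly regular holomorphic VOA of central charge $32$ with weight one Lie algebra $F_{4,4}^2$.
\end{theorem}

\begin{corollary}\label{witt}
The module category of $L_{F_4}(4,0)$ is braided equivalent to its reverse. Its class in the Witt group of \cite{DMNO} has order $2$.
\end{corollary}

The corresponding symmetry of the fusion ring belongs to Gannon's classification \cite{Ga}. We do not treat the range $\dim V_1<56$, nor the uniqueness for the types $C_{4,4}^2$ and $D_{4,8}^2$.

We follow the idea of the reverse orbifold construction of Lam and Shimakura \cite{LS}, in the form used by Kawasetsu, Lam and Lin \cite{KLL}. One passes from an unknown VOA to a lattice VOA by means of inner automorphisms, and then studies the dual automorphisms of the lattice VOA. A single involution suffices in \cite{KLL}, whereas we work with elementary abelian $2$-groups. For $A_{1,1}^{12}A_{3,2}^4$, the dual automorphisms force the existence of an impossible binary code. The other three types all come from one lattice, with root system $E_7^4D_4$, and they correspond to three Klein four-groups of automorphisms of the Lie algebra $E_7$.

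Two steps need new arguments. First, a group of order $16$ has $64$ orbifolds, and we must find one which contains all the required weight one vectors. We do this by a commutator computation in a twisted module (Lemma \ref{local}). Second, for the uniqueness we must determine the conjugacy class of the whole dual group (Lemma \ref{conj}).

The paper is arranged as follows. Section 2 collects facts about orbifolds by elementary abelian $2$-groups. In Section 3, we define three groups of automorphisms of a lattice VOA and study their twisted modules. Theorem \ref{main}(1) is proved in Section 4. In Section 5, we prove the remaining statements by the reverse orbifold construction.

\section{Preliminaries}

\subsection{Basic facts about VOAs}
All holomorphic VOAs in this paper are strongly regular, that is, simple, self-dual, rational, $C_2$-cofinite and of CFT-type. Let $V$ be such a VOA, of central charge $c$. We use the following facts from \cite{DM04}. The Lie algebra $V_1$ is reductive, and $u_{(1)}v=\la u|v\ra\mathbf 1$ defines a non-degenerate invariant form on it. On a simple ideal of level $k$, the long roots have norm $2/k$ and the Killing form is $(2h^\vee/k)\la\cdot|\cdot\ra$. If $V_1$ has Lie rank $c$, then $V$ is the lattice VOA of an even unimodular lattice, which spans any given Cartan subalgebra.

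An automorphism of a lattice VOA $V_M$ which preserves the standard Cartan subalgebra is a lift of an isometry of $M$. The lifts of the identity form the torus $\mathrm{Hom}(M,\C^\times)$ (see \cite{DN}).

\begin{proposition}[{\cite[Section 3]{AMM}}]\label{c32}
Let $V$ be a holomorphic VOA of central charge $32$. Then $\dim V_2=139504+248\dim V_1$. If the sub\,VOA generated by $V_1$ has central charge $32$, then it has the same conformal vector as $V$.
\end{proposition}

The second statement applies to all four types in Problem \ref{prob}.

\subsection{Orbifold construction associated with elementary abelian $2$-groups}
For a holomorphic VOA $U$ and an automorphism $a$ of finite order, let $U(a)$ denote the unique irreducible $a$-twisted $U$-module.

\begin{proposition}\label{orb}
Let $A\subset\Aut(U)$ be an elementary abelian $2$-group. Assume that the weights of $U(a)$ lie in $\frac12\Z_{>0}$ for all $1\neq a\in A$.
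\begin{itemize}
\item[(1)] The irreducible $U^A$-modules are simple currents and form an elementary abelian group $\cF$ of order $|A|^2$. Their weights modulo $\Z$ define a non-degenerate quadratic form $q$ on $\cF$, with associated bilinear form $b$. There is a surjective homomorphism $\cF\to A$ such that $U(a)$ is the direct sum of the modules lying over $a$, each taken once. Its kernel is identified by $b$ with the character group $\hat A$.
\item[(2)] If $\Lambda\subset\cF$ is a totally singular subgroup, then $\bigoplus_{M\in\Lambda}M$ is a strongly regular VOA extending $U^A$, in a way which is unique up to isomorphism. It is holomorphic if $|\Lambda|=|A|$.
\item[(3)] If $q(M)=0$ and $b(M,M')\neq0$, then $M'\oplus(M\boxtimes M')$ is a twisted module over $U^A\oplus M$, for the involution which acts as $-1$ on $M$.
\end{itemize}
\end{proposition}

\begin{proof}
The VOA $U^A$ is strongly regular by \cite{CM}. By \cite{DNR}, its module category is the center of $\mathrm{Vec}_A^\alpha$ for a normalized $3$-cocycle $\alpha$, and the simple objects over $a$ are the summands of $U(a)$. The twists of these objects have square $\alpha(a,a,a)$. Hence $\alpha(a,a,a)=1$ for all $a$.

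In coordinates on $A$, the group $H^3(A,\C^\times)$ has an $\F_2$-basis consisting of the cocycles $(-1)^{x_iy_iz_i}$, $(-1)^{x_iy_jz_j}$ with $i<j$, and $(-1)^{x_iy_jz_l}$ with $i<j<l$. On the diagonal $x=y=z$, their exponents become distinct square-free monomials, which are linearly independent functions. Thus $\alpha$ is trivial in cohomology, and (1) follows. Statements (2) and (3) are standard facts on simple current extensions; see \cite{EMS}, \cite{DM04} and \cite{Ya}.
\end{proof}

\subsection{Reverse orbifold construction}
Let $V$ be a holomorphic VOA and $\ft$ a non-degenerate subspace of a Cartan subalgebra of $V_1$. A vector in a module has \emph{charge} $\mu\in\ft$ if $h_{(0)}$ acts on it by $\la h|\mu\ra$ for all $h\in\ft$. Set $\sigma_h=\exp(-2\pi\sqrt{-1}h_{(0)})$. For a module $X$, let $X^{(h)}$ be its twist by Li's operator $\Delta(h,z)$ \cite{Li}. A vector of weight $n$ and charge $\mu$ in $X$ has weight $n+\la h|\mu\ra+\la h|h\ra/2$ and charge $\mu+h$ in $X^{(h)}$. We have $V^{(h)}=V(\sigma_h)$.

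\begin{lemma}\label{inner}
Let $H$ be a positive definite even lattice spanning $\ft$, and set $B=\{\sigma_h\mid h\in H\}$. Assume that, for all $h\in H$, the eigenvalues of $h_{(0)}$ on $V$ lie in $\frac12\Z$ and that $V^{(h)}$ has positive weights unless $\sigma_h=1$. Then
$$V'=\bigoplus_{\sigma_h\in B}(V^B)^{(h)}$$
is a holomorphic VOA containing the lattice VOA $V_H$. The group $\hat B$ acts on $V'$ through this grading, with fixed points $V^B$. For $\chi\in\hat B$, the $\chi$-eigenspace of $B$ in $V$ is a summand of $V'(\chi)$.
\end{lemma}

\begin{proof}
Proposition \ref{orb} applies to $B$. The module $(V^B)^{(h)}$ lies over $\sigma_h$ and has integral weights. If $\sigma_h=1$, then $V^{(h)}\cong V$, and this isomorphism identifies $(V^B)^{(h)}$ with $V^B$ because $H$ is integral. Moreover, $X^{(h)}\cong(V^B)^{(h)}\boxtimes X$ for every irreducible $V^B$-module $X$ by \cite{Li}. Hence the modules $(V^B)^{(h)}$ form a totally singular subgroup of order $|B|$. Comparing the weights of $X$ and $X^{(h)}$, we get $b((V^B)^{(h)},X)=\la h|\mu\ra+\Z$ for any charge $\mu$ of $X$. This gives the last assertion.

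Let $\omega_\ft$ be the conformal vector of the Heisenberg VOA of $\ft$. The vacuum vector, viewed in $(V^B)^{(h)}$, has charge $h$ and is annihilated by $(\omega-\omega_\ft)_{(0)}$. The kernel of this operator in $V'$ is therefore a lattice VOA containing $V_H$ (cf.\ \cite{Ma}).
\end{proof}

\section{Automorphisms of the lattice VOA of type $E_7^4D_4$}

\subsection{Klein four-groups of automorphisms of $E_7$}
We label fundamental weights as in Bourbaki. The Lie algebra $\fe_7$ has three classes of involutions. Their fixed point algebras are $E_6\oplus\C$, $A_7$ and $D_6A_1$, and their traces are $25$, $-7$ and $5$, respectively. We say that the first two have \emph{type $E_6$} and \emph{type $A_7$}. They are represented by $\sigma_u$ with $u=\varpi_7/2$ and $u=\varpi_2/2$. In both cases $2u\in E_7^*\setminus E_7$. Hence their lifts to the simply connected group $E_7(\C)$ have square $z$, the generator of the center.

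\begin{table}[ht]
\caption{Klein four-groups $K\subset\Aut(\fe_7)$.}\label{klein}
\begin{tabular}{|c|c|c|c|}
\hline
$\g=\fe_7^K$ & Dynkin index of $\g$ & involutions of type $E_6$ & involutions of type $A_7$\\ \hline
$F_4$ & $1$ & $3$ & $0$\\
$C_4$ & $1$ & $1$ & $2$\\
$D_4$ & $2$ & $0$ & $3$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}[cf.\ \cite{HY}]\label{K}
For each row of Table \ref{klein}, there is a Klein four-group $K$ with the stated properties. Any two Klein four-groups with fixed point algebra $F_4$ are conjugate.
\end{lemma}

\begin{proof}
Under the subalgebra $F_4\oplus A_1$, we have $\fe_7=(52,1)\oplus(1,3)\oplus(26,3)$. A Klein four-group in $\mathrm{PGL}_2(\C)$ therefore has fixed point algebra $F_4$. For the other two rows, let $K$ be generated by $\sigma_u$ and a Chevalley involution. The fixed points are $C_4\subset E_6$ for $u=\varpi_7/2$, and $\mathfrak{so}_8\subset\mathfrak{sl}_8$ for $u=\varpi_2/2$. The traces of the three involutions have sum $4\dim\g-133=75$, $11$ and $-21$, respectively, and this determines their types. The last assertion is part of the classification in \cite{HY}.
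\end{proof}

From now on, $K$ and $\g$ are as in one of the rows of Table \ref{klein}.

\subsection{The lattice and the group of automorphisms}
Equip $\R^4$ with the form $\la\mu|\mu'\ra=\frac18\sum\mu_i\mu_i'$, and let $\ft$ be its complexification. The sets
$$\Phi_s=\{\pm e_i\pm e_j\mid i\neq j\},\qquad \Phi_l=\{\pm2e_i\}\cup\{(\pm1,\pm1,\pm1,\pm1)\}$$
are the short and long roots of a root system of type $F_4$. They have norms $1/4$ and $1/2$. Let $Q$ and $Q_l$ be the lattices they span, and set $D=2Q_l$. The following facts are immediate from the coordinates.
\begin{itemize}
\item[(R1)] $D$ is a root lattice of type $D_4$, $D^*=2Q$ and $Q^*=2D$.
\item[(R2)] Each of the three non-zero classes of $Q/Q_l$ contains eight short roots. Short roots in different classes have inner product $\pm1/8$. Every short root is a sum of two short roots from the other two classes.
\item[(R3)] Each of the twelve classes of $Q/2Q$ outside $Q_l$ contains exactly one pair $\pm x$ of short roots. Each of the three non-zero classes in $Q_l$ contains eight long roots.
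\item[(R4)] Let $x\in\Phi_s$ and $\delta\in D^*$. Then $|x+\delta|^2\in\frac14+\Z$ if $\delta\in D\cup(2x+D)$, and $|x+\delta|^2\in\frac34+\Z$ otherwise.
\end{itemize}

Let $P$ be the normal Klein four-subgroup of $S_4$, and fix an isomorphism $P\to D^*/D$, $\pi\mapsto\gamma_\pi$. For $\lambda\in(E_7^*)^4$, let $w(\lambda)\in\F_2^4$ be its class modulo $E_7^4$. Let $N$ be the set of all $(\lambda;\delta)\in(E_7^*)^4\oplus D^*$ such that either
\begin{itemize}
\item $w(\lambda)\in\{0000,1111\}$ and $\delta\in D$, or
\item the support of $w(\lambda)$ is an orbit of some $\pi\neq1$ and $\delta\in\gamma_\pi$.
\end{itemize}
Then $N$ is an even unimodular lattice of rank $32$ with root lattice $R=E_7^4\oplus D$. It is one of the lattices classified by Kervaire \cite{Ke}. The group $P$ acts on $N$ by permuting the four copies of $E_7$.

The group $G=E_7(\C)^4$ acts on $V_N$ by inner automorphisms. Let $z_i$ generate the center of its $i$-th factor. It acts on $e^{(\lambda;\delta)}$ by $(-1)^{w(\lambda)_i}$. Writing $\sigma_{\gamma_\pi}$ for $\sigma_\delta$ with $\delta\in\gamma_\pi$, we have
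\begin{equation}\label{center}
z_1z_2z_3z_4=1,\qquad z_iz_{\pi(i)}=\sigma_{\gamma_\pi}.
\end{equation}
For $k\in K$, choose a lift $\tilde k\in E_7(\C)$ and let $\hat k$ be the automorphism $(\tilde k,\tilde k,\tilde k,\tilde k)$ of $V_N$. By \eqref{center}, $k\mapsto\hat k$ is a well-defined homomorphism.

Let $1\neq\pi\in P$. We call a lift $\hat\pi\in\Aut(V_N)$ \emph{standard} if it acts on $V_R=V_{E_7}^{\otimes4}\otimes V_D$ by permuting the tensor factors and fixes $e^v$ for all $v\in N^\pi$. Any lift can be adjusted by the torus to satisfy the first condition. It then acts on the vectors $e^v$, $v\in N^\pi$, by a character of the subgroup $N^\pi/R^\pi$ of index two in $N/R$. So there are exactly two standard lifts, $\hat\pi$ and $\hat\pi\sigma_{\gamma_\pi}$. They commute with all $\hat k$ and all $\sigma_h$, $h\in\ft$. By \cite[Lemma 12.1]{Bo}, $\hat\pi^2$ acts on $e^v$ by $(-1)^{(v,\pi v)}$. Evaluating this on $N/R$, we obtain
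\begin{equation}\label{square}
\hat\pi^2=\sigma_{\gamma_\pi}.
\end{equation}

Consider the short roots and the long roots
\begin{align*}
x_1&=e_1-e_2,& x_2&=e_2-e_3,& x_3&=x_1+x_2,\\
y_1&=(1,1,1,1),& y_2&=-2e_4,& y_3&=y_1+y_2 .
\end{align*}
Note that $\la x_i|y_j\ra=0$. Define $\pi_i\in P$ by $\gamma_{\pi_i}=2x_i+D$, and let $k_1,k_2,k_3$ be the involutions of $K$.

Choose standard lifts $\hat\pi_1$ and $\hat\pi_2$. Their product fixes $e^{(\varpi_7,\varpi_7,\varpi_7,\varpi_7;0)}$. Hence either it is standard, or it becomes standard after multiplication by $\sigma_{\gamma_{\pi_1}}$. Changing $\hat\pi_1$ if necessary, we may assume that $\hat\pi_3:=\hat\pi_1\hat\pi_2$ is standard. Set
$$a_i=\hat\pi_i\sigma_{x_i},\qquad b_j=\hat k_j\sigma_{y_j}\qquad(1\leq i,j\leq3).$$
These are involutions by \eqref{square}, since $4x_i$ and $2y_j$ lie in $D$. We have $a_3=a_1a_2$, $b_3=b_1b_2$ and $a_ib_j=b_ja_i$. Hence they generate an elementary abelian group $A$ of order $16$. The assignment $a_i\mapsto x_i$, $b_j\mapsto y_j$ defines an isomorphism
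$$\nu:A\longrightarrow Q/2Q .$$

The group $A$ acts on $\fe_7^4$ as $P\times K$. It acts on the root vector $e^{2y}$ of $V_D$, $y\in\Phi_l$, by the non-trivial character $a\mapsto\exp(2\pi\sqrt{-1}\la\nu(a)|2y\ra)$. Therefore
\begin{equation}\label{fixed}
(V_N^A)_1=\g\oplus\ft ,
\end{equation}
where $\g$ is embedded diagonally in $\fe_7^4$. Its level is $4$ for $F_4$ and $C_4$, and $8$ for $D_4$.

\begin{lemma}\label{normal}
Let $a\in A$, and assume that $\nu(a)$ contains a short root $x$. Then $a$ is conjugate under $G$ to $\hat\pi\sigma_x$, where $\gamma_\pi=2x+D$ and $\hat\pi$ is a standard lift.
\end{lemma}

\begin{proof}
For $a=a_i$ this is clear, since $\sigma_{-x_i}=\sigma_{\gamma_{\pi_i}}\sigma_{x_i}$. Let $a=a_ib_j$, and say $\pi=\pi_i=(12)(34)$. For $g=(\tilde k_j,1,\tilde k_j,1)\in G$, we have
$$g^{-1}\hat\pi_i\hat k_jg=\hat\pi_i\,(\tilde k_j^2,1,\tilde k_j^2,1)=\hat\pi_iz_1z_3=\hat\pi_i\sigma_{\delta'},$$
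where $\delta'\in D^*\setminus(D\cup\gamma_\pi)$ by \eqref{center}. Write $x_i+y_j=x+\delta$ with $\delta\in D^*$. This vector has norm $3/4$, so $\delta\notin D\cup\gamma_\pi$ by (R4). Thus $\delta+\delta'\in D\cup\gamma_\pi$. Hence $\hat\pi_i\sigma_{\delta+\delta'}$ is standard, and $g^{-1}ag=\hat\pi_i\sigma_{\delta+\delta'}\sigma_x$.
\end{proof}

\subsection{Conformal weights of twisted modules}
All charges in this subsection and in Section 4 are taken with respect to $\ft$.

We recall the twisted modules for standard lifts from \cite{DL,BK}. Say $\pi=(12)(34)$, and let $h\in\R^4$. The module $V_N(\hat\pi\sigma_h)$ is a direct sum of twisted Fock spaces, indexed by the projection of $N$ to the fixed space of $\pi$. Each occurs once, because $(1-\pi)N$ is the whole sublattice on which $\pi=-1$. That sublattice has rank $14$. So the Fock space indexed by the projection of $(\lambda;\delta)$ has charge $h+\delta$, its lowest weight is
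\begin{equation}\label{weight}
\frac{14}{16}+\frac{|\lambda_1+\lambda_2|^2+|\lambda_3+\lambda_4|^2}{4}+\frac{|h+\delta|^2}{2},
\end{equation}
and its lowest weight space is one-dimensional. Its other weights exceed \eqref{weight} by multiples of $1/2$. The middle term of \eqref{weight} behaves as follows.
\begin{itemize}
\item If $\delta\in D\cup\gamma_\pi$, it lies in $\frac12\Z_{\geq0}$, and it vanishes for exactly one Fock space of the given charge.
\item Otherwise, both $\lambda_1+\lambda_2$ and $\lambda_3+\lambda_4$ lie in $E_7^*\setminus E_7$, so it lies in $\frac34+\frac12\Z_{\geq0}$.
\end{itemize}

\begin{proposition}\label{twisted}
Let $1\neq a\in A$. The weights of $V_N(a)$ lie in $1+\frac12\Z_{\geq0}$, and its charges lie in $\nu(a)$. Moreover, the following hold.
\begin{itemize}
\item[(1)] If $\nu(a)$ contains a short root $x$, then $V_N(a)_1$ has dimension $2$ and charges $\pm x$. A vector whose charge has norm $3/4$ has weight at least $2$.
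\item[(2)] If $a=b_j$ and $k_j$ has type $A_7$, then $V_N(a)_1=0$.
\item[(3)] If $a=b_j$ and $k_j$ has type $E_6$, then the charges of $V_N(a)_1$ are the eight long roots in $\nu(a)$. Each charge space of $V_N(a)_1$ is the sum of two lines, which lie in different irreducible $V_N^A$-submodules.
\end{itemize}
\end{proposition}

\begin{proof}
In case (1), we apply Lemma \ref{normal} and \eqref{weight} with $h=x$. Suppose that $\delta\in D\cup\gamma_\pi$. By (R4), the weight lies in $\frac78+\frac18+\frac12\Z_{\geq0}$. It equals $1$ only for $x+\delta=\pm x$, once for each sign. For all other $\delta$, the weight lies in $\frac78+\frac34+\frac38+\frac12\Z_{\geq0}=2+\frac12\Z_{\geq0}$. Charges of norm $3/4$ occur only for the latter $\delta$. This proves (1).

Let $a=b_j$. After conjugation by a diagonal element of $G$, we have $a=\sigma_s$ with $s=(u,u,u,u;y_j)$, so that $V_N(a)=V_{N+s}$. Since $2s\in N$ and $|s|^2\in\{2,4\}$, the weights lie in $\frac12\Z$.

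For $v\in u+E_7^*$, the vector $2v$ lies in $E_7^*\setminus E_7$, so $|v|^2\in\frac38+\frac12\Z_{\geq0}$. If $|v|^2=3/8$, then $\sigma_v$ has type $E_6$. Hence $|v|^2\geq7/8$ for type $A_7$. The weights are then at least $(4\cdot\frac78+\frac12)/2=2$, which proves (2).

For type $E_6$, the weights are at least $(4\cdot\frac38+\frac12)/2=1$. Since $2E_7^*$ has minimal norm $6$, the only vectors of norm $3/8$ in $u+E_7^*$ are $\pm u$. So $V_N(a)_1$ is spanned by the vectors $e^{(\varepsilon_1u,\ldots,\varepsilon_4u;y)}$ in $V_{N+s}$, where $\varepsilon_i=\pm1$ and $y$ is a long root in $\nu(a)$. By the definition of $N$, each $y$ allows exactly two sign patterns, and they are opposite to each other.

Let $j'\neq j$. The involution $k_{j'}$ acts as $-1$ on the center $\C u$ of $\fe_7^{k_j}$, because $\g$ is semisimple. Hence the operator induced by $b_{j'}$ on $V_N(a)$ interchanges the two lines of charge $y$. By what we have shown about the weights, Proposition \ref{orb} applies to $A$. So this operator is a scalar on each irreducible $V_N^A$-submodule, and the two-dimensional charge space is not contained in a single one. This proves (3).
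\end{proof}

\section{Existence of holomorphic VOAs of central charge 32}

We use the notation of Proposition \ref{orb} for $U=V_N$ and the group $A$. For $x\in\Phi_s$, Proposition \ref{twisted}(1) gives a unique $M_x\in\cF$ which contains a weight one vector $E_x$ of charge $x$. Clearly $q(M_x)=0$.

The weight one charge spaces of the twisted modules have dimension at most $2$. Hence $\g$ annihilates them. In the VOA $V_N^A\oplus M_x$, the invariant form pairs $E_x$ with a weight one vector of charge $-x$ in $M_x$. Thus $M_{-x}=M_x$, and we may assume that $\la E_x|E_{-x}\ra=1$. The bracket $[E_x,E_{-x}]$ lies in $\g\oplus\ft$ and commutes with $\g$. By the invariance of the form, we get
\begin{equation}\label{sl2}
[E_x,E_{-x}]=x .
\end{equation}

\begin{lemma}\label{local}
Let $x\in\Phi_s$, and let $M\in\cF$ contain a non-zero weight one vector $v$ of charge $y\in\Phi_s\cup\Phi_l$. If $x+y$ or $x-y$ has norm $3/4$, then $b(M_x,M)=0$.
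\end{lemma}

\begin{proof}
We may assume that $|x+y|^2=3/4$. Then $\la x|y\ra$ is $0$ or $1/8$. Suppose that $b(M_x,M)\neq0$. By Proposition \ref{orb}(3), the vectors $E_{\pm x}$ act on $M\oplus(M_x\boxtimes M)$ with modes in $\frac12+\Z$. The commutator formula and \eqref{sl2} give
$$\bigl[(E_{-x})_{(1/2)},(E_x)_{(-1/2)}\bigr]v=\bigl(\tfrac12-\la x|y\ra\bigr)v\neq0 .$$
No module in $\cF$ contains a vector of weight $1/2$, so $(E_{-x})_{(1/2)}v=0$. Hence $(E_x)_{(-1/2)}v\neq0$. This vector has weight $3/2$ and charge $x+y$. Since $x+y\notin Q_l$, this contradicts Proposition \ref{twisted}(1).
\end{proof}

\begin{lemma}\label{lagr}
The modules $M_x$, $x\in\Phi_s$, generate a totally singular subgroup $\Lambda\subset\cF$ which maps isomorphically onto $A$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be short roots in different classes of $Q/Q_l$. Then $b(M_x,M_{x'})=0$ by (R2) and Lemma \ref{local}. So $M_x$ and $M_{x'}$ lie in a common extension of $V_N^A$.

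Assume further that $x+x'\in\Phi_s$, so that $\la x|x'\ra<0$. By \eqref{sl2} and the representation theory of $\mathfrak{sl}_2$, we have $[E_x,E_{x'}]\neq0$ in the weight one space of this extension. This bracket has charge $x+x'$. Hence
$$M_x\boxtimes M_{x'}=M_{x+x'}.$$

Now let $x$ and $x''$ be short roots in the same class of $Q/Q_l$. By (R2), $x''$ is a sum of short roots from the other two classes. The bilinearity of $b$ then gives $b(M_x,M_{x''})=0$. Thus $\Lambda$ is totally singular, and so $|\Lambda|\leq16$. It maps onto $A$, since the short roots span $Q$.
\end{proof}

By Proposition \ref{orb}(2), we obtain a holomorphic VOA of central charge $32$,
$$V[\g]=\bigoplus_{M\in\Lambda}M .$$
Theorem \ref{main}(1) follows from the next result.

\begin{theorem}\label{exist}
For $\g=F_4$, $C_4$ and $D_4$, the Lie algebra $V[\g]_1$ has the type $F_{4,4}^2$, $C_{4,4}^2$ and $D_{4,8}^2$, respectively.
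\end{theorem}

\begin{proof}
Every short root occurs exactly once as a charge of $V[\g]_1$. Let $k_j$ have type $E_6$, and let $y\in\nu(b_j)$ be a long root. We claim that $y$ also occurs exactly once.

Let $M'\neq M''$ be the two modules over $b_j$ which contain a weight one vector of charge $y$. Let $M_0$ be the element of $\Lambda$ over $b_j$. By Lemmas \ref{local} and \ref{lagr}, the modules $M'$, $M''$ and $M_0$ are orthogonal to $M_x$ for all short roots $x\perp y$. These roots span a primitive sublattice of $Q$ of rank $3$. So their images generate a subgroup of index $2$ in $Q/2Q\cong A$, and its annihilator in $\hat A$ has order $2$. The annihilator contains the distinct elements $M'\boxtimes M_0$ and $M''\boxtimes M_0$. One of them is therefore trivial, that is, $M_0$ equals $M'$ or $M''$. This proves the claim.

By \eqref{fixed} and Proposition \ref{twisted}, we have $V[\g]_1=\g\oplus\g'$, where $\g'$ is the centralizer of $\g$. The reductive Lie algebra $\g'$ has the Cartan subalgebra $\ft$. Its roots are the $24$ short roots, together with eight long roots for each involution of type $E_6$ in $K$. By Table \ref{klein}, this root system has the type $F_4$, $C_4$ or $D_4$, respectively. Its longest roots have norm $1/2$ in the first two cases and $1/4$ in the third. So the level of $\g'$ is $4$, $4$ or $8$, the same as that of $\g$.
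\end{proof}

\section{Non-existence and uniqueness}

\subsection{The type $A_{1,1}^{12}A_{3,2}^4$}
In this subsection, we prove Theorem \ref{main}(2). Suppose that $V$ is a holomorphic VOA of central charge $32$ with $V_1$ of this type. Let $L$ be the sub\,VOA generated by $V_1$. By Proposition \ref{c32}, $V$ is a direct sum of irreducible $L$-modules.

Let $h_i$ be the fundamental coweight $\varpi_2$ of the $i$-th ideal $A_3$, and set $H=\bigoplus_{i=1}^4\Z h_i$. Then $\la h_i|h_j\ra=2\delta_{ij}$, and each $(h_i)_{(0)}$ has eigenvalues in $\frac12\Z$. Since each $h\in H$ is a coweight, $V^{(h)}$ is again a sum of irreducible $L$-modules. So its weights are non-negative, and a vector of weight $0$ is annihilated by $\omega_{(0)}$. Such a vector exists only if the module is untwisted. Thus Lemma \ref{inner} applies, and we obtain $B$ and $V'$.

The $L$-module $L^{(h_i)}$ is the simple current with $L_{A_3}(2,2\varpi_2)$ in the $i$-th place. Its lowest weight is $1$. It does not occur in $V$, so $\sigma_{h_i}\neq1$. The conformal embedding $\mathfrak{so}_6\subset\mathfrak{sl}_6$ gives
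$$V_{A_5}\cong L_{A_3}(2,0)\oplus L_{A_3}(2,2\varpi_2).$$
Hence $V'$ contains $V_{A_1}^{\otimes12}\otimes V_{A_5}^{\otimes4}$. In each $\mathfrak{sl}_6$, we choose a Cartan subalgebra orthogonal to $\mathfrak{so}_6$, namely the diagonal matrices. Then $V'=V_M$ for an even unimodular lattice $M\supset A_1^{12}\oplus A_5^4$.

\begin{lemma}\label{order2}
The group $B$ has order $2$.
\end{lemma}

\begin{proof}
An element $\chi\in\hat B$ induces the isometry of $M$ which is trivial on $A_1^{12}$ and acts on the $i$-th copy of $A_5$ by the sign $\chi(\sigma_{h_i})$. These sign changes preserve the $3$-part of $M/(A_1^{12}\oplus A_5^4)$, which is a self-dual ternary code of length $4$.

All non-zero words of this code have weight $3$. Since it has dimension $2$, every set of three coordinates is the support of a word $v$. The words $v+\chi v$ and $v-\chi v$ have supports which partition that of $v$, so one of them is zero. Hence the four signs $\chi(\sigma_{h_i})$ are equal. This holds for all $\chi$, so $\sigma_{h_1}=\cdots=\sigma_{h_4}$.
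\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $M_1$ and $M_2$ be the intersections of $M$ with the spans of $A_1^{12}$ and $A_5^4$. They have the same determinant, because $M$ is unimodular. It divides both $2^{12}$ and $6^4$, so it divides $16$. Hence the doubly even code $C=M_1/A_1^{12}\subset\F_2^{12}$ has dimension at least $4$.

The non-trivial element of $\hat B$ fixes $V_{A_1}^{\otimes12}$ pointwise. So it acts on $V_{M_1}$ through a character of $C$. The kernel of this character contains a subcode $C_0$ of dimension $3$, and the lattice VOA defined by $C_0$ lies in $V^B\subset V$.

A word of weight $4$ in $C_0$ would give a vector in $V_1$ on which four different ideals $A_1$ act non-trivially. This is impossible. So the seven non-zero words of $C_0$ have total weight at least $56$. But each of the twelve coordinates contributes at most $4$ to this total, which is a contradiction.
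\end{proof}

\subsection{The type $F_{4,4}^2$}
In this subsection, $V$ is any holomorphic VOA of central charge $32$ with $V_1$ of type $F_{4,4}^2$, and $A$ is the group of Section 3 for $\g=F_4$. We first determine $V$ as a module over its affine sub\,VOA. Write $L(\lambda)=L_{F_4}(4,\lambda)$. The lowest weights $\ell(\lambda)$ of the sixteen irreducible modules are listed in Table \ref{f4}.

\begin{table}[ht]
\caption{Lowest weights for $F_4$ at level $4$.}\label{f4}
\begin{tabular}{|c|c||c|c||c|c||c|c|}
\hline
$\lambda$&$13\ell$&$\lambda$&$13\ell$&$\lambda$&$13\ell$&$\lambda$&$13\ell$\\ \hline
$0$&$0$&$2\varpi_4$&$13$&$2\varpi_1$&$20$&$\varpi_2+\varpi_4$&$26$\\
$\varpi_4$&$6$&$\varpi_1+\varpi_4$&$16$&$3\varpi_4$&$21$&$2\varpi_3$&$27$\\
$\varpi_1$&$9$&$\varpi_2$&$18$&$\varpi_1+\varpi_3$&$23$&$\varpi_3+2\varpi_4$&$28$\\
$\varpi_3$&$12$&$\varpi_3+\varpi_4$&$39/2$&$\varpi_1+2\varpi_4$&$24$&$4\varpi_4$&$30$\\ \hline
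\end{tabular}
\end{table}

\begin{lemma}\label{module}
We have $V\cong\bigoplus_\lambda L(\lambda)\otimes L(\lambda')$, where $\lambda'=\lambda$ if $\ell(\lambda)\in\Z$, and otherwise $\lambda'$ is the unique weight with $\ell(\lambda)+\ell(\lambda')\in\Z$. The map $\lambda\mapsto\lambda'$ is induced by a braid-reversing tensor equivalence.
\end{lemma}

\begin{proof}
By Proposition \ref{c32}, $V$ is a sum of modules $L(\lambda)\otimes L(\mu)$, and $\dim V_2=165296$. The vacuum module contributes $\binom{105}{2}+104=5564$ to this dimension. No summand has lowest weight $1$. Up to order, the pairs $(\lambda,\mu)$ with lowest weight $2$ are
$$(\varpi_4,2\varpi_1),\qquad(2\varpi_4,2\varpi_4),\qquad(0,\varpi_2+\varpi_4).$$
Their top levels have dimensions $26\cdot1053$, $324^2$ and $19278$. Let $m_1$, $m_2$ and $m_3$ be the total multiplicities of these three kinds. Dividing by $162$, we get
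$$169m_1+648m_2+119m_3=986 .$$
The only solution in non-negative integers is $(2,1,0)$.

The only weights with $\ell(\lambda)\in\Z$ are $0$, $2\varpi_4$ and $\varpi_2+\varpi_4$. Since $m_3=0$, the two copies of $L(0)$ are therefore commutants of each other. By \cite{KM}, every $L(\lambda)$ occurs in $V$. By \cite{CKM}, it follows that $V=\bigoplus_\lambda L(\lambda)\otimes L(\lambda')$ for a bijection $\lambda\mapsto\lambda'$ induced by a braid-reversing equivalence. The non-integral values of $\ell$ are distinct modulo $\Z$, and $m_2=1$. This determines the bijection.
\end{proof}

Write $V_1=\g\oplus\g'$. Identify a Cartan subalgebra of $\g'$ with $\ft$, so that the roots are $\Phi_s\cup\Phi_l$. The charges of $V$ lie in $Q$. Let $B=\{\sigma_h\mid h\in D\}$. By (R1), we have $B\cong D/2D$ and $\hat B=Q/2Q$.

Consider first $V=V[F_4]$. Then $V^B=V_N^A$. The twisted modules for non-trivial elements of $B$ are sums of non-trivial elements of $\cF$, so they have positive weights. Moreover, $(V_N^A)^{(h)}\subset V_N^{(h)}\cong V_N$ for $h\in D$. Thus Lemma \ref{inner} gives $V'=V_N$, with $\hat B$ acting as $A$.

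For general $V$, Lemma \ref{module} shows that the modules $V^{(h)}$ and $(V^B)^{(h)}$ have the same weights and the same $\g\oplus\ft$-module structure as for $V[F_4]$. So Lemma \ref{inner} applies to $V$. We obtain a holomorphic VOA $V'\supset V_D$ with an action of $A':=\hat B$, and $V'_1\cong(V_N)_1$ as $\g\oplus\ft$-modules.

\begin{lemma}\label{lattice}
There is an isomorphism $V'\cong V_N$ which is the identity on $\ft$.
\end{lemma}

\begin{proof}
The non-zero charges of $V_1'$ are the roots of $D$, each occurring once. Hence $V'_1=(V_D)_1\oplus\fu$ as Lie algebras. Here $\fu\cong\fe_7^4$ as $\g$-modules, and $\fu^{A'}=\g$.

Let $\fu_0$ be the sum of the simple ideals of $\fu$ on which $\g$ acts non-trivially. The $\g$-invariants of $\fu$ have dimension $12$, so $520\leq\dim\fu_0\leq532$. The group $A'$ permutes these ideals transitively, because $\fu^{A'}$ is simple. So they have a common type and a common level $k$. The Killing form of $\fu$ restricted to $\g$ depends only on the $\g$-module structure. Hence $h^\vee/k=18$, as for $E_{7,1}^4$.

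The simple Lie algebras of dimension at most $532$ with $18\mid h^\vee$ are $E_7$, $D_{10}$ and $A_{17}$. Their dimensions are $133$, $190$ and $323$. It follows that $\fu$ has the type $E_{7,1}^4$. Thus $V'=V_{N'}$ for an even unimodular lattice $N'$ with root lattice $R$.

The group $N'/R$ has order $8$. The non-zero classes of $E_7^*/E_7$ and of $D^*/D$ have norms $3/2$ and $1$ modulo $2\Z$. So $N'/R$ projects isomorphically onto the even weight code of length $4$, and exactly the words of weight $2$ have a non-zero component in $D^*/D$. After renumbering the copies of $E_7$, we have $N'=N$.
\end{proof}

\begin{lemma}\label{conj}
The group $A'$ is conjugate to $A$ by an automorphism of $V_N$ which normalizes $\ft$ and preserves $\Phi_s$.
\end{lemma}

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent
\textbf{Step 1.} The group $A'$ permutes the four ideals $\fe_7$ transitively, and hence through $P$. The kernel $K'$ has order $4$ and acts on the first ideal with fixed point algebra $F_4$. By Lemma \ref{K}, this action is conjugate to that of $K$. Use a complement of $K'$ in $A'$ to identify the four ideals. After conjugation by $G$, we may then assume that $A'$ acts on $\fe_7^4$ as $P\times K$.

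Since $A'$ fixes $\ft$ pointwise, each of its elements has the form
$$a'=\hat\pi\hat kz_1^\varepsilon\sigma_h,\qquad\varepsilon\in\{0,1\},\quad h\in\ft ,$$
where $\hat\pi\in\{1,\hat\pi_1,\hat\pi_2,\hat\pi_3\}$. The automorphism $\hat\pi\hat kz_1^\varepsilon$ fixes $V_D$, so the charges of $V_N(a')$ lie in $h+2Q$. By the last assertion of Lemma \ref{inner}, the map $\nu':a'\mapsto h+2Q$ is the identification $A'=Q/2Q$.

If $\pi=1$, then $a'^2=1$ gives $h\in Q_l$. So $\nu'(K')=Q_l/2Q$. If $\pi\neq1$, it follows that $h\notin Q_l$. By \eqref{center} and \eqref{square}, we have $a'^2=\sigma_{\gamma_\pi}^{1+\varepsilon}\sigma_{2h}$. This forces $\varepsilon=0$ and $2h\in\gamma_\pi$. Such elements generate $A'$, so $\varepsilon=0$ for all $a'$.

\smallskip\noindent
\textbf{Step 2.} View $\nu$ and $\nu'$ as isomorphisms $P\times K\to Q/2Q$. By Step 1, they differ by an automorphism of $Q/2Q$ which preserves $Q_l/2Q$ and is trivial on $Q/Q_l$. There are $6\cdot16=96$ such automorphisms.

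The Weyl group of $D$ has order $192$ and is trivial on $Q/Q_l$. By (R3), its kernel on $Q/2Q$ is $\{\pm1\}$. So it induces all $96$ automorphisms. Its elements lift to inner automorphisms of $V_N$ which commute with $G$ and with the $\hat\pi_i$. Hence we may assume that $\nu'=\nu$. Then
$$A'=\{a\,\sigma_{f(\nu(a))}\mid a\in A\}$$
for a homomorphism $f:Q/2Q\to D^*/D$.

\smallskip\noindent
\textbf{Step 3.} Let $x$ be a short root, let $\delta\in f(x)$, and let $a'\in A'$ correspond to $x$. By Lemma \ref{normal}, $a'$ is conjugate under $G$ to $\hat\pi\sigma_{x+\delta}$. The module $V_N(a')$ contains the root vector of $\g'$ for $x$, which has weight $1$ and charge $x$. By \eqref{weight}, this requires $\delta\in D\cup\gamma_\pi$. Hence
$$f(x)=2\eta(x)x+D,\qquad\eta(x)\in\{0,1\}.$$
If $x$, $x'$ and $x+x'$ are short roots, the additivity of $f$ gives $\eta(x)=\eta(x')$. Since $\eta(-x)=\eta(x)$, it follows from (R2) that $\eta$ is constant. If $\eta=0$, then $A'=A$. If $\eta=1$, then $A'=z_1Az_1^{-1}$ by \eqref{center}.
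\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The existence is given by Theorem \ref{exist}. By Lemmas \ref{lattice} and \ref{conj}, we may identify $V^B$ with $V_N^A$. The eigenspaces of $B$ in $V$ form a totally singular subgroup of $\cF$ of order $16$. For each short root $x$, one of them contains a weight one vector of charge $x$, and so equals $M_x$. By Lemma \ref{lagr}, this subgroup is $\Lambda$. Hence $V\cong V[F_4]$ by Proposition \ref{orb}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{witt}]
Lemma \ref{module}, applied to $V[F_4]$, gives the equivalence. So the Witt class has order at most $2$. If it were trivial, the category would contain a Lagrangian algebra \cite{DMNO}. By \cite{HKL}, $L(0)$ would then have a holomorphic extension of central charge $16$. Its weight one space would have dimension $496$ by \cite{DM04a}. By Table \ref{f4}, however, this dimension has the form $52+324m$ with $m\in\Z$, which is impossible.
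\end{proof}

\end{document}
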